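# Optimal Strategies for Bidding Agents with Multi-Unit Demand in Simultaneous Vickrey Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterise the optimal bids of an agent that wants several identical items and participates in simultaneous second-price auctions. For an agent that wants one item, Gerding, Dash, Byde, and Jennings (2008) showed that two distinct bid values suffice. We prove that $k+1$ values suffice for an agent that wants up to $k$ items, under a condition that coincides with theirs when $k=1$. Our main result is that, for a large class of valuations, the number of values does not grow with $k$ at all. If the competitors' valuations have a log-concave density, it is optimal to use a low bid, a high bid and, in at most one auction, a bid in between. The search thus reduces to two dimensions for any demand. Both bounds are attained. Finally, we treat sequential and non-identical auctions, where for unit demand we reduce the number of cases to be searched from exponential to linear.

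## 1. Introduction

Identical goods are often sold in many auctions that close together. A buyer must then commit to all of its bids before it learns any outcome, and risks winning either too few items or too many. Its expected utility is not concave in the bids, and equal bids need not be optimal even in identical auctions. An automated bidder therefore needs to know what form an optimal bid can take.

Gerding et al. (2008) answered this question for a buyer that wants a single item. Let $G$ be the distribution of the best competing bid in each auction. Their Theorems 2 and 4 state that, if $b(1-G(b))$ has a unique critical point, then the optimal bids take at most two values and at most one bid exceeds that point. Their argument uses the fact that the probability of winning nothing is a product over the auctions. Many buyers, however, want several units, and their expected value has no such product form.

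We study the same market, with one *global bidder* who may bid everywhere and *local bidders* who each bid in one auction. We allow the global bidder's value to be any non-decreasing function of the number of items won, and obtain the following results:

- A bidder that wants up to $k$ items uses at most $k+1$ distinct bids, whatever its marginal values (Theorem 1). The case $k=1$ gives the two theorems of Gerding et al. under their hypothesis.

- For many valuations, three values suffice regardless of $k$, and the middle one is used at most once (Theorem 2). This covers a bidder that values $k$ units equally, one whose demand is random with a log-concave distribution, and one that needs $k$ units or nothing.

- Neither bound can be lowered. Moreover, a non-decreasing hazard rate, which is enough for one item, gives no reduction at all for two: every bid may then be different (Theorem 3).

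- The three-value structure holds within each group of identical auctions in a heterogeneous market (Theorem 4). For unit demand, the rule of at most one high bid needs neither identical auctions nor a unique critical point (Theorem 5).

Section 2 reviews earlier work and Section 3 presents the model. Section 4 analyses identical auctions, Section 5 gives the extensions, and Section 6 concludes. The more technical proofs are in the appendix.

## 2. Related Work

One line of research on simultaneous auctions derives equilibria for particular valuations (Engelbrecht-Wiggans & Weber, 1979; Krishna & Rosenthal, 1996; Szentes & Rosenthal, 2003). Another, which we follow, asks for the best response to a given distribution of prices. With arbitrarily correlated prices this problem is NP-hard even for unit demand (Daskalakis & Syrgkanis, 2016). With independent prices, the closest results are those of Gerding et al. (2008). We take from them the model, the first-order condition, and the idea of perturbing two equal bids in opposite directions. We know of no earlier bound on the number of distinct optimal bids for multi-unit substitutes.

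Symmetric problems whose optima have few distinct coordinates also arise outside auction theory. Hoeffding (1956) showed that, for a given mean, the expectation of a function of a sum of independent Bernoulli variables is maximised by probabilities that take at most one value besides 0 and 1. His problem has no costs, and it is the middle value that may be repeated. Derman, Lieberman, and Ross (1974) give conditions under which equal investment is optimal in $k$-out-of-$n$ reliability systems. Other reductions of this kind are due to Timofte (2003), Cîrtoaje (2007), and Lee and Kim (2026). Our Theorem 1 belongs to this tradition, since it counts the roots of a first-order condition.

Theorem 2 instead compares cross-ratios. Maps with negative Schwarzian derivative expand cross-ratios, a standard tool for bounding the number of fixed points in one-dimensional dynamics (de Melo & van Strien, 1993), and Lemma 3 is a version of this fact. The corresponding condition on a density was used by Ewerhart (2013) as a criterion for regularity in mechanism design. Our contribution is to show that optimal bids satisfy the *reverse* cross-ratio inequality.

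## 3. Bidding for Multiple Items

There are $m\ge2$ sealed-bid second-price auctions, indexed by $M=\{1,\dots,m\}$. Each sells one unit of the same good, and all close together.

### 3.1 The Auctions

The best competing bids in different auctions are independent. Until Section 5 they have a common distribution function $G$, so a bid $b$ wins with probability $G(b)$. Local bidders bid their true values, which are drawn independently from a distribution $F$. With $n$ *static* local bidders per auction, $G=F^n$. With *dynamic* local bidders, whose number is Poisson with mean $n$, we have $G=e^{n(F-1)}$. We allow $G(0)>0$, with the convention that an uncontested item goes to the global bidder for free.

### 3.2 The Global Bidder

The global bidder is risk neutral and values $j$ items at $V(j)=v_1+\dots+v_j$, where every marginal value $v_j$ is non-negative. It has *demand $k$* if $v_j=0$ for all $j>k$. The model of Gerding et al. is that of demand 1.

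## 4. Identical Simultaneous Auctions

We first derive the expected utility and two optimality conditions. We then prove the two reductions in Sections 4.2 and 4.3, and show in Section 4.4 that they are tight.

### 4.1 Expected Utility and Optimality Conditions

**Assumption 1.** *$G$ is continuous on $[0,v_{max}]$, satisfies $G(v_{max})=1$, and has a continuous, positive derivative $g$ on $(0,v_{max})$.*

For a *global bid* $\mathbf b\in[0,v_{max}]^m$, write $p_i=G(b_i)$ and $q_i=1-p_i$. Let $N$ be the number of auctions won. The expected utility is

$$U(\mathbf b)=\mathbb E\,V(N)-\sum_{i\in M}\int_0^{b_i}x\,g(x)\,dx. \tag{1}$$

This function is continuous, so an optimal global bid exists. As a function of $p_i$, the expected payment in auction $i$ has derivative $G^{-1}(p_i)$.

Let $N_{-i}$ and $N_{-ij}$ count the wins outside the indicated auctions, and define

$$d_j=v_j-v_{j+1},\qquad y_i=\mathbb E\,v_{N_{-i}+1},\qquad B_{ij}=\mathbb E\,d_{N_{-ij}+1}.$$

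Thus $y_i$ is the expected marginal value of winning auction $i$. With the other bids fixed, $\mathbb E V(N)$ equals a constant plus $A(p_i+p_j)-B_{ij}p_ip_j$, where $A=\mathbb E\,v_{N_{-ij}+1}$. Hence $y_i=A-B_{ij}p_j$, and for every global bid

$$y_i-y_j=B_{ij}\,(p_i-p_j). \tag{2}$$

**Lemma 1.** *Under Assumption 1, every optimal global bid satisfies:*

*(a) $b_i=\min(y_i,v_{max})$ for all $i$;*

*(b) if $i\ne j$ and $0<b_i=b_j<v_{max}$, then $B_{ij}\le1/g(b_i)$.*

PROOF As a function of $b_i$ alone, $U$ is a constant plus $\int_0^{b_i}(y_i-x)\,dG(x)$. Since $G$ is strictly increasing, this gives (a).

For (b), replace $p_i=p_j=p$ by $p+t$ and $p-t$. The expected value rises by $B_{ij}t^2$. The expected payment rises by
$$\int_0^t\left[G^{-1}(p+s)-G^{-1}(p-s)\right]ds=\frac{t^2}{g(b_i)}+o(t^2).$$
At an optimum the first increase cannot exceed the second. □

### 4.2 Reducing the Search Space for Arbitrary Valuations

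Let $H(b)=b(1-G(b))$. We express $H$ in terms of the *odds* of winning, $r=G(b)/(1-G(b))$, by setting $h(r)=H(b)$. The function $h$ is continuous on $[r_0,\infty)$, where $r_0$ corresponds to $b=0$, and it tends to zero at infinity.

**Assumption 2.** *On $(r_0,\infty)$, the derivative $h^{(k)}$ exists, is continuous, and has at most one zero.*

For $k=1$ this says exactly that $H$ has a unique critical point.

**Theorem 1.** *Under Assumptions 1 and 2, every optimal global bid of a bidder with demand $k$ contains at most $k+1$ distinct values. If there are $k+1$ values, all in $(0,v_{max})$, then no two adjacent values are both repeated. If $k=1$, at most one bid exceeds the critical point of $H$.*

PROOF Suppose first that all bids are below $v_{max}$. Let $r_i=p_i/q_i$ and $Q=\prod_iq_i$, and let $e_j$ denote the $j$th elementary symmetric polynomial. We have
$$q_i\Pr(N_{-i}=j)=Q\,e_j(\mathbf r_{-i}),\qquad e_j(\mathbf r_{-i})=\sum_{l=0}^j(-r_i)^le_{j-l}(\mathbf r).$$
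Therefore

$$q_iy_i=P(r_i),\qquad\text{where}\quad P(x)=Q\sum_{j=0}^{k-1}v_{j+1}\sum_{l=0}^j(-x)^le_{j-l}(\mathbf r). \tag{3}$$

The polynomial $P$ has degree less than $k$ and is the same for all $i$. By Lemma 1(a), every $r_i$ is a zero of $h-P$. If this function had $k+2$ zeros, Rolle's theorem would give two zeros of $h^{(k)}$. So there are at most $k+1$ values.

Next, put $\pi(p)=P(p/(1-p))/(1-p)$. Equation (3) says that $y_i=\pi(p_i)$, whether or not the bid is optimal. By (2), $B_{ij}$ is the difference quotient of $\pi$ between $p_i$ and $p_j$. The coefficients of $P$ are continuous in $\mathbf p$, so $B_{ij}=\pi'(p_i)$ when $p_i=p_j$. Since $h-P=(1-p)(G^{-1}-\pi)$, Lemma 1(b) now gives

$$(h-P)'(r_i)\ge0\quad\text{at every repeated bid in }(0,v_{max}). \tag{4}$$

If there are $k+1$ interior values, they account for all the zeros of $h-P$, and by Rolle's theorem each zero is simple. The signs of $(h-P)'$ at these zeros alternate, so (4) gives the second claim. If $k=1$, then $P$ is constant. Only one value can then lie above the critical point, and by (4) it is not repeated.

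Finally, suppose that some bids equal $v_{max}$. These win with certainty, so the demand in the remaining auctions is at most $k-1$. If $k=1$, all other bids are zero by Lemma 1(a), and we are done. If $k\ge2$, the bids below $v_{max}$ satisfy $h(r_i)=P(r_i)$ for some $P$ of degree at most $k-2$. If they took $k+1$ values, $h^{(k-1)}$ would have two zeros, with the only zero of $h^{(k)}$ between them. Beyond these, $|h^{(k-1)}|$ would be strictly increasing, which contradicts $h\to0$. So again there are at most $k+1$ values in total. □

Standard distributions satisfy Assumption 2 for all $k$ at once. Call a real function on an open interval a *Pick function* if it extends analytically across that interval to the upper half-plane and maps this half-plane into itself.

**Lemma 2.** *Under Assumption 1, if $G^{-1}$ is a Pick function on $(G(0),1)$, then Assumption 2 holds for every $k$. This is the case for both static and dynamic local bidders when $F$ is uniform, or is an exponential or normal distribution truncated to $[0,v_{max}]$.*

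PROOF See Appendix A.1.

### 4.3 Reducing the Search Space to Two Dimensions

Theorem 1 leaves a search space that grows with the demand. We now remove this dependence. Write $G[x,y]=(G(y)-G(x))/(y-x)$, with $G[x,x]=g(x)$.

**Assumption 3.** *$G$ is expanding, meaning that for all $0\le b_1<b_2\le b_3<b_4\le v_{max}$,*

$$G[b_1,b_4]\,G[b_2,b_3]\ \ge\ G[b_1,b_2]\,G[b_3,b_4]. \tag{5}$$

We call $G$ *strictly expanding* if the inequality is always strict.

**Lemma 3.** *For distributions satisfying Assumption 1:*

*(a) If $g^{-1/2}$ is convex, and in particular if $g$ is log-concave, then $G$ is expanding. If $g^{-1/2}$ is strictly convex, then $G$ is strictly expanding.*

*(b) If $F$ is expanding, then $F^n$ for real $n>1$, and $e^{n(F-1)}$ for $n>0$, are strictly expanding.*

PROOF See Appendix A.1.

We also need a condition on the valuation. A sequence $(d_j)$ is *log-concave* if it is non-negative, its positive terms are consecutive, and $d_j^2\ge d_{j-1}d_{j+1}$.

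**Assumption 4.** *Either (a) the sequence $d_1,\dots,d_{m-1}$ is log-concave, or (b) the polynomial $\sum_{j=1}^mv_jz^j$ has only real roots.*

The principal example of (a) is $V(j)=v\min(j,k)$, for which only $d_k$ is non-zero. More generally, $V(j)=v\,\mathbb E\min(j,K)$ has $d_j=v\Pr(K=j)$, so the demand $K$ may be Poisson, binomial, geometric or uniform. Case (b) includes strong complements: a bidder that gains $v$ from $k$ or more items, and nothing from fewer, has the polynomial $vz^k$.

The key step is the following inequality.

**Lemma 4.** *Under Assumption 4, if $p_1\le p_2\le p_3\le p_4$, then $B_{14}B_{23}\ge B_{12}B_{34}$.*

PROOF Let $W$ be the number of wins in auctions $5,\dots,m$, and let $\alpha_t=\mathbb E\,d_{W+1+t}$ for $t=0,1,2$. We first show that $\alpha_1^2\ge\alpha_0\alpha_2$. The $\alpha_t$ are the coefficients of $z^{m-3+t}$ in

$$D(z)\prod_{l>4}(p_l+q_lz),\qquad D(z)=\sum_{j=0}^md_jz^j,$$

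and they do not depend on how $d_0$ and $d_m$ are chosen.

In case (a), take $d_0=d_m=0$. The claim follows because a convolution of log-concave sequences is log-concave (Hoggar, 1974).

In case (b), take $d_0=-v_1$ and $d_m=v_m$. Then $D(z)=(1-1/z)\sum_jv_jz^j$, so the product has only real roots. By Newton's inequalities, the coefficients $c_j$ of such a polynomial satisfy $c_j^2\ge c_{j-1}c_{j+1}$, whatever their signs (Hardy, Littlewood, & Pólya, 1952, Section 2.22).

Now let $u_i=(q_i,p_i)^{\top}$. If $\{i,j,s,t\}=\{1,2,3,4\}$, conditioning on the outcomes of auctions $s$ and $t$ gives

$$B_{ij}=u_s^{\top}\begin{pmatrix}\alpha_0&\alpha_1\\ \alpha_1&\alpha_2\end{pmatrix}u_t.$$

Form the $2\times2$ matrix of these numbers with $s\in\{1,3\}$ and $t\in\{2,4\}$. It is a product of three $2\times2$ matrices, and taking determinants yields

$$B_{14}B_{23}-B_{12}B_{34}=(\alpha_1^2-\alpha_0\alpha_2)(p_3-p_1)(p_4-p_2)\ge0.\qquad\square$$

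We can now prove the main result.

**Theorem 2.** *Under Assumptions 1, 3 and 4, there is an optimal global bid in which at most one bid lies strictly between the lowest bid and the highest bid. If $G$ is strictly expanding, every optimal global bid has this form.*

PROOF Let $G$ be strictly expanding, and suppose that an optimal global bid is not of this form. After renumbering, $b_1<b_2\le b_3<b_4$. By Lemma 1(a), $y_i=b_i$ for $i\le3$, and $y_4\ge b_4$.

Equation (2) shows that $B_{12}$, $B_{14}$ and $B_{34}$ are positive, and that $B_{12}=1/G[b_1,b_2]$. We also have $B_{23}\le1/G[b_2,b_3]$, by (2) if $b_2<b_3$ and by Lemma 1(b) if $b_2=b_3$. Finally, $(y-b_1)/(y-b_3)$ is decreasing for $y>b_3$, so

$$\frac{B_{14}}{B_{34}}=\frac{y_4-b_1}{y_4-b_3}\cdot\frac{p_4-p_3}{p_4-p_1}\le\frac{G[b_3,b_4]}{G[b_1,b_4]}.$$

Together these give

$$\frac{B_{14}B_{23}}{B_{12}B_{34}}\le\frac{G[b_1,b_2]\,G[b_3,b_4]}{G[b_1,b_4]\,G[b_2,b_3]}<1,$$

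which contradicts Lemma 4.

If $G$ is merely expanding, then $G^{1+\epsilon}$ is strictly expanding by Lemma 3(b). The expected payment at bid $b$ is $bG(b)-\int_0^bG$, so the utility for $G^{1+\epsilon}$ converges uniformly to $U$ as $\epsilon\to0$. Any limit point of the corresponding optimal bids is therefore optimal for $G$. It has the stated form because such bids form a closed set. □

**Corollary 1.** *Under Assumptions 1, 3 and 4, maximising (1) reduces to $m$ two-dimensional problems. With $L=\max(v_{max},v_1,\dots,v_m)$ and $0<\epsilon\le L$, a global bid within $\epsilon$ of the optimal utility can be found by evaluating $O(m^3L^2/\epsilon^2)$ candidates.*

PROOF For each $l\in\{0,\dots,m-1\}$, bid $b_+$ in $l$ auctions and $b_-$ in $m-1-l$ auctions. Set the last bid to its best response $\min(y_m,v_{max})$. By Theorem 2, some choice of $(l,b_-,b_+)$ is optimal. Since $|\partial U/\partial p_i|=|y_i-b_i|\le L$, it suffices to take $G(b_-)$ and $G(b_+)$ from a grid of mesh $\epsilon/(mL)$. □

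Given access to $G^{-1}$ and to the expected payment function, each candidate takes $O(m^2)$ arithmetic operations. This bound does not depend on the demand.

### 4.4 Tightness of the Reductions

**Theorem 3.** *In each of the following cases there is an instance that satisfies Assumption 1 and has $v_1<v_{max}$.*

*(a) Let $m>k\ge1$, with $n$ static, uniformly distributed local bidders and $n$ sufficiently large. For some valuation with demand $k$ and $v_1>\dots>v_k>0$, every optimal global bid contains $k+1$ distinct values.*

*(b) Let $m=4$ and $V(j)=v\min(j,2)$. For some $v$ and some log-concave $g$, every optimal global bid contains at least three distinct values.*

*(c) Let $m\ge3$ and $V(j)=\min(j,2)$. For some non-decreasing $g$, every optimal global bid contains $m$ distinct values.*

PROOF See Appendix A.2.

Part (a) shows that Theorem 1 is tight for every $k$. It also shows that decreasing marginal values cannot replace Assumption 4 in Theorem 2. Part (b) shows that the intermediate bid is needed even for the simplest multi-unit valuation. In part (c) the hazard rate $g/(1-G)$ is increasing, so $H$ has a unique critical point. The hypothesis of Gerding et al. must therefore be strengthened as soon as the bidder wants a second item.

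## 5. Extensions: Non-Identical and Sequential Auctions

### 5.1 Non-Identical Auctions

Now let auction $i$ have its own distribution $G_i$ satisfying Assumption 1, and put $H_i(b)=b(1-G_i(b))$. Equation (2), Lemma 1(a) and Lemma 4 remain valid, and Lemma 1(b) holds for any two auctions with the same distribution.

**Theorem 4.** *Under Assumptions 1 and 4, suppose that the auctions in $S\subseteq M$ share a strictly expanding distribution. Then, in every optimal global bid, at most one bid in $S$ lies strictly between the lowest and the highest bid in $S$.*

PROOF Apply the proof of Theorem 2 to four auctions in $S$. The other auctions enter only through the variable $W$ of Lemma 4. □

For unit demand, the two-bid perturbation of Gerding et al. can be carried out without any relation between the auctions. Call $b_i$ *high* if $H_i$ is strictly decreasing on a neighbourhood of $b_i$ in $[0,v_{max}]$.

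**Theorem 5.** *Under Assumption 1, every optimal global bid of a bidder with demand 1 contains at most one high bid, and $H_i(b_i)$ is the same for all $i$.*

PROOF Lemma 1(a) gives $H_i(b_i)=v_1\prod_jq_j$ for all $i$, as in Gerding et al. If some bid equals $v_{max}$, all the others are zero, and a zero bid is not high.

Otherwise, suppose that $b_i$ and $b_j$ are both high, and use the coordinates $x_l=-\log q_l$. The expected value depends only on $\sum_lx_l$, and the payment in auction $l$ has derivative $H_l(b_l)$ with respect to $x_l$. Along the line $(x_i+t,x_j-t)$, the expected value is thus constant and the total payment is strictly concave near $t=0$. A small move in one of the two directions lowers the payment, a contradiction. □

This has two consequences in the original unit-demand model. First, suppose that each $H_i$ has a unique critical point. Each common level of the $H_i$ then allows at most one low and one high bid per auction. Gerding et al. (2008, Section 5.2.1) search the exponentially many combinations unless the auctions can be ranked by stochastic dominance. Theorem 5 leaves only $m+1$ combinations in all cases.

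Second, suppose that the auctions are identical and that $H$ is piecewise strictly monotone with $s$ peaks. Each rising piece meets the common level at most once, so an optimal global bid contains at most $s+1$ values.

### 5.2 Sequential and Simultaneous Auctions

Suppose that identical auctions are held in finitely many independent rounds. In a given round, let $\tilde V(j)$ be the optimal expected final value, net of later payments, after winning $j$ items in that round. The bids in that round maximise (1) with $\tilde V$ in place of $V$. The function $\tilde V$ is non-decreasing, because a bidder holding more items can imitate one holding fewer. It is constant for $j\ge k$ if the demand is $k$. Hence Theorem 1 applies in every round.

## 6. Conclusions

We have extended the two-value theorem for simultaneous Vickrey auctions to bidders with any demand. For arbitrary valuations with demand $k$, the tight bound is $k+1$ values. For log-concave densities and a broad class of valuations, it is three values, with the middle one used once, so the search stays two-dimensional.

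Several questions remain open. Our results do not determine how many bids should be high, and Corollary 1 finds this number by enumeration. They also do not cover budget constraints, or markets with several global bidders, where prices become correlated.

## Appendix A. Proofs

### A.1 Conditions on the Distribution

**Proof of Lemma 2.** Compositions of Pick functions are Pick functions, so $\beta(r)=G^{-1}(r/(1+r))$ is a Pick function on $(r_0,\infty)$. Every such function has a representation

$$\beta(r)=a+a'r+\int_{(-\infty,r_0]}\Big(\frac1{t-r}-\frac t{1+t^2}\Big)d\mu(t),$$

where $\mu$ is a non-negative measure with $\int d\mu/(1+t^2)<\infty$ (Donoghue, 1974, Chapter II). Here $\mu\neq0$, because $\beta$ is bounded and not constant. Hence $\beta^{(k+1)}(r)=(k+1)!\int(t-r)^{-k-2}d\mu(t)$ never vanishes. From $\beta=(1+r)h$ we obtain

$$\frac d{dr}\left[(1+r)^{k+1}h^{(k)}(r)\right]=(1+r)^k\beta^{(k+1)}(r).$$

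The bracketed function is thus strictly monotone, and $h^{(k)}$ has at most one zero.

In the static and dynamic models, $G^{-1}(p)$ equals $F^{-1}(p^{1/n})$ and $F^{-1}(1+n^{-1}\log p)$ respectively. Both inner maps are Pick functions. Truncation composes a quantile function with an increasing affine map, so it remains to check the untruncated quantile functions. For the uniform and exponential distributions these are, up to scale, $p$ and $-\log(1-p)$, which are Pick functions.

The standard normal distribution function $\Phi$ is entire and has no critical points, and its only finite asymptotic values are 0 and 1. It is therefore a covering map over $\mathbb C\setminus\{0,1\}$ (Nevanlinna, 1970, Chapter XI). So $\Phi^{-1}$ extends analytically to the simply connected domain $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. On the upper half-plane it takes no real value, since $\Phi(\mathbb R)\subset\mathbb R$. Its imaginary part there is positive, because its derivative at $1/2$ is positive. □

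**Proof of Lemma 3.** (a) If $g$ is log-concave, then $g^{-1/2}$ is log-convex and hence convex. Now assume that $g^{-1/2}$ is convex. Put $\Delta_i=b_{i+1}-b_i$, $X=1/G[b_1,b_2]$, $Y=G[b_2,b_3]$ and $Z=1/G[b_3,b_4]$. Then (5) is equivalent to

$$Y\,(\Delta_1Z+\Delta_2XYZ+\Delta_3X)\ge\Delta_1+\Delta_2+\Delta_3. \tag{6}$$

Let $\ell$ be the affine function that agrees with $g^{-1/2}$ at $b_2$ and $b_3$, or a supporting line there if $b_2=b_3$. Write $\ell_i=\ell(b_i)$. By convexity, $g^{-1/2}\le\ell$ on $[b_2,b_3]$ and $g^{-1/2}\ge\ell$ elsewhere. The mean of $\ell^{-2}$ over an interval $[x,y]$ on which $\ell>0$ is $1/(\ell(x)\ell(y))$. Consequently

$$X\ge\ell_1\ell_2,\qquad Y\ge1/(\ell_2\ell_3),\qquad Z\ge\ell_3\ell_4,$$

where the first bound is trivial if $\ell_1\le0$ and the last if $\ell_4\le0$.

At least one of $\ell_1,\ell_4$ is positive, and by symmetry we may assume $\ell_4>0$. In (6), substitute the positive lower bounds for $Y$ and $Z$, and then the lower bound for $X$. No step increases the left-hand side, and the result is

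$$\frac{\Delta_1\ell_3\ell_4+\Delta_2\ell_1\ell_4+\Delta_3\ell_1\ell_2}{\ell_2\ell_3}=\Delta_1+\Delta_2+\Delta_3.$$

This identity is immediate if $\ell$ is constant, and otherwise follows because $\Delta_i$ is proportional to $\ell_{i+1}-\ell_i$. Under strict convexity $X>\ell_1\ell_2$, so (6) is strict.

(b) By (a), the maps $u\mapsto u^n$ for $n>1$ and $u\mapsto e^{n(u-1)}$ for $n>0$ are strictly expanding on $[0,1]$. Difference quotients multiply under composition, so their compositions with $F$ are strictly expanding. □

### A.2 Tightness

Throughout this section we regard $U$ as a function of $\mathbf p\in[0,1]^m$, and write $x_+=\max(x,0)$.

**Proof of Theorem 3(a).** For $\mathbf p\in[0,1]^k$, let $\Pi_{\mathbf p}(t)=\prod_{i\le k}(1+p_i/t)=\mathbb E(1+1/t)^N$. Fix distinct $a_1,\dots,a_k\in(0,1)$ with sum $\sigma$. For $0\le j\le k$ define

$$T(j)=\int_0^\infty\Big[\frac{(1+1/t)^j}{\Pi_{\mathbf a}(t)}-1-\frac{j-\sigma}{1+t}\Big]dt.$$

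The integrand is bounded near zero and is $O(t^{-2})$ at infinity. It is strictly convex in $j$, and therefore so is $T$. Moreover,
$$T(1)-T(0)=\int_0^\infty\Big[\frac1{t\,\Pi_{\mathbf a}(t)}-\frac1{1+t}\Big]dt,$$
which tends to $+\infty$ by monotone convergence when $\mathbf a$ is scaled towards zero. We may thus choose $\mathbf a$ so that $T$ is strictly increasing.

Let $G(b)=b^n$ on $[0,1]$, and set $v_j=1-(T(j)-T(j-1))/n$ for $j\le k$. For large $n$ we have $1>v_1>\dots>v_k>0$. Since $n(u^{1/n}-1)$ converges to $\log u$ and is dominated by $|\log u|$,

$$nU=T(0)-n\,\mathbb E(N-k)_+-J(\mathbf p)+o(1)$$

uniformly in $\mathbf p$ as $n\to\infty$, where

$$J(\mathbf p)=\mathbb E\,T(\min(N,k))+\sum_i\int_0^{p_i}\log u\,du.$$

Every limit point of maximisers therefore has $\mathbb E(N-k)_+=0$, which means that it has at most $k$ non-zero coordinates. It also minimises $J$ among such vectors.

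For $\mathbf p\in[0,1]^k$, the identity $\int_0^p\log u\,du=\int_0^\infty[p/(1+t)-\log(1+p/t)]\,dt$ gives

$$J(\mathbf p)-J(\mathbf a)=\int_0^\infty\Big[\frac{\Pi_{\mathbf p}}{\Pi_{\mathbf a}}-1-\log\frac{\Pi_{\mathbf p}}{\Pi_{\mathbf a}}\Big]dt.$$

This is positive unless $\Pi_{\mathbf p}=\Pi_{\mathbf a}$. So every limit point is a permutation of $(a_1,\dots,a_k,0,\dots,0)$. For large $n$, every maximiser thus has at least $k+1$ distinct coordinates, and by Theorem 1 exactly $k+1$. □

**Proof of Theorem 3(b).** Take $v=8$ and put $x_i=2p_i-1$. Then

$$\mathbb E\,V(N)=13+2e_1(\mathbf x)-e_2(\mathbf x)+e_4(\mathbf x),$$

because both sides are affine in each $x_i$ and agree on $\{-1,1\}^4$. For small $\epsilon>0$, let $\delta=\epsilon^{3/2}$ and define

$$\phi(x)=1-\theta(-\epsilon-x)_+-0.99\,(x-2\epsilon)_+,\qquad G^{-1}(p)=4+2(1-\delta)\int_0^{2p-1}\frac{dt}{\phi(t)}.$$

We choose $\theta\in(0.79,0.8)$ so that $G^{-1}(0)=0$. This is possible because $-\log(1-\theta)/\theta$ is below 2 at $0.79$ and above 2 at $0.8$. We have $v_{max}=G^{-1}(1)>8$. The function $g(G^{-1}(p))$ is proportional to $\phi(2p-1)$, so it is concave. Its slope is $(\log g)'$, and hence $g$ is log-concave.

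Define $\omega$ by $\omega''=1/\phi-1$ and $\omega(0)=\omega'(0)=0$. It vanishes on $I=[-\epsilon,2\epsilon]$ and satisfies $\omega(x)\ge\operatorname{dist}(x,I)^3/8$. Up to an additive constant,

$$U=-\tfrac12e_1^2+e_4+\tfrac\delta2\sum_ix_i^2-(1-\delta)\sum_i\omega(x_i). \tag{7}$$

We first show that for $\epsilon=0$ and any $\theta\in[0.79,0.8]$, expression (7) is negative when $\mathbf x\ne0$. Let $\tau=\theta$ if $x<0$ and $\tau=0.99$ if $x>0$, and put $s=\tau|x|$. Expanding $1/\phi$ as a geometric series gives

$$\frac{\omega(x)}{\tau^2x^4}\ge\frac1{6s}+\frac1{12}+\frac s{20}+\frac{s^2}{30}\ge\frac13,$$

since the middle expression decreases on $(0,1]$. If $e_4\le0$, the claim is clear. If all $x_i$ have the same sign, then $e_1^2/2\ge8\sqrt{e_4}>e_4$. If two are positive and two negative, the inequality of arithmetic and geometric means gives $\sum_i\omega(x_i)\ge\frac43(0.99)\theta\,e_4>e_4$.

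It follows by compactness that, for maximisers, $\rho=\max_i|x_i|$ tends to zero with $\epsilon$. Comparison with $\mathbf x=0$ gives
$$(1-\delta)(\rho-2\epsilon)_+^3/8\le\rho^4+2\delta\rho^2.$$
If $\rho\ge4\epsilon$, this implies $(1-\delta)/64\le\rho+\sqrt\epsilon/2$, which is false for small $\epsilon$. So $\mathbf z=\mathbf x/\epsilon$ is bounded.

Dividing (7) by $\delta\epsilon^2$ gives

$$\tfrac12\sum_iz_i^2-\frac{e_1(\mathbf z)^2}{2\delta}-\frac{1-\delta}{\delta\epsilon^2}\sum_i\omega(\epsilon z_i)+O(\sqrt\epsilon).$$

The quantity $\omega(\epsilon z)/(\delta\epsilon^2)$ vanishes on $[-1,2]$ and is at least $\operatorname{dist}(z,[-1,2])^3/(8\sqrt\epsilon)$. Hence every limit point of $\mathbf z$ maximises $\sum_iz_i^2$ over the polytope $\{\mathbf z\in[-1,2]^4:\sum_iz_i=0\}$, and is therefore a vertex. The vertices are the permutations of $(-1,-1,0,2)$. So for small $\epsilon$ every maximiser has at least three distinct coordinates. □

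**Proof of Theorem 3(c).** Let $s=2^m-1$ and $\omega(u)=\eta\prod_{j=0}^{m-1}(u-2^j)^2$, where $\eta>0$ is so small that $\omega'''\le2$ on $[0,s]$. On this interval put
$$\gamma(u)=su^2/2-u^3/3+\omega(u).$$
Extend $\gamma$ to a $C^2$ function on $\mathbb R$ whose second derivative is constant on each side of $[0,s]$. Then $\gamma'$ is concave and $\gamma''$ is bounded.

We let $\epsilon\to0$, with implied constants depending on $m$ and $\eta$. Write $p_i=\epsilon+\epsilon^2u_i$. Expanding about $(\epsilon,\dots,\epsilon)$ gives, for bounded $\mathbf u$,

$$\mathbb E\,V(N)=\text{const}+A\epsilon^2e_1(\mathbf u)-B\epsilon^4e_2(\mathbf u)-\epsilon^6e_3(\mathbf u)+o(\epsilon^6).$$

Here $A=\Pr(\mathrm{Bin}(m-1,\epsilon)\le1)=1-O(\epsilon^2)$ and $B=\Pr(\mathrm{Bin}(m-2,\epsilon)=1)\sim(m-2)\epsilon$. The coefficient of $e_3$ comes from the third difference of $V$ at zero, which is $-1$. Define

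$$\beta(\epsilon+\epsilon^2u)=A+B\epsilon^2(u-s)+\epsilon^4\gamma'(u),\qquad G^{-1}(p)=\min\{\beta(p),\ p\,\beta(\epsilon)/\epsilon\}.$$

For small $\epsilon$, the function $\beta$ is concave with slope in $[B/2,2B]$, and $\beta(\epsilon)=A+O(\epsilon^3)$. So $G^{-1}$ is concave and increasing, is linear on $[0,\epsilon]$, and equals $\beta$ on $[\epsilon,1]$. The density is therefore non-decreasing, and $v_{max}=\beta(1)>1$. The density has one jump, which we remove at the end.

We next locate the maximisers. The proof of Lemma 1(a) does not use continuity of $g$, so $G^{-1}(p_i)=y_i=\Pr(N_{-i}\le1)$. Since $y_i\le1$, we have $p_i=O(\epsilon)$ for all $i$. This in turn gives $y_i\ge1-O(\epsilon^2)$, and hence $p_i\ge\epsilon-O(\epsilon^3)$, that is, $u_i\ge-O(\epsilon)$. Now $y_i$ is non-increasing and 1-Lipschitz in each $p_j$, so $y_i\le A+O(\epsilon^3)$. Since $\beta'\ge B/2$, it follows that $u_i=O(1)$.

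Because $\int_\epsilon^pG^{-1}\ge\int_\epsilon^p\beta$, with equality for $p\ge\epsilon$, we have for bounded $\mathbf u$

$$U\le\text{const}-\tfrac12B\epsilon^4\big(e_1(\mathbf u)-s\big)^2-\epsilon^6\Big[e_3(\mathbf u)+\sum_i\gamma(u_i)+o(1)\Big],$$

with equality when $\mathbf u\ge0$. If $\mathbf u\ge0$ and $e_1(\mathbf u)=s$, Newton's identity $e_3=e_1^3/6-e_1\sum_iu_i^2/2+\sum_iu_i^3/3$ gives
$$e_3(\mathbf u)+\sum_i\gamma(u_i)=s^3/6+\sum_i\omega(u_i).$$

Compare a maximiser with $\mathbf u=(1,2,\dots,2^{m-1})$. Since $B\epsilon^4/\epsilon^6\to\infty$, every limit point of maximisers satisfies $\mathbf u\ge0$, $e_1(\mathbf u)=s$ and $\omega(u_i)=0$ for all $i$. It thus writes $2^m-1$ as a sum of $m$ powers of two. These are distinct, since otherwise merging equal powers would give a binary expansion with fewer than $m$ ones. So for small $\epsilon$ every maximiser has $m$ distinct coordinates.

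Fix such an $\epsilon$. The vectors with two equal coordinates form a compact set that contains no maximiser, and this remains true after a sufficiently small uniform change in $U$. We may therefore round off the corner of $G^{-1}$ at $\epsilon$, preserving concavity, so that Assumption 1 holds. □
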